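\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\eps}{\varepsilon}

\title{NP-Hardness of the Spectral Test,\\ and the Universality of Korobov Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{spectral test} (Coveyou and MacPherson, 1967) is the standard measure of quality for a linear congruential generator with multiplier $a$ and modulus $m$. It asks for a shortest nonzero integer vector $s$ with $s_0+s_1a+\dots+s_{n-1}a^{n-1}\equiv0\pmod m$. All known algorithms for it take time exponential in $n$. The lattice in question depends on only two integers, however, and the hardness results for general lattices have not applied to it.

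We show that the spectral test is NP-complete, and NP-hard to approximate within every constant factor. In fact, it is as hard as the general Shortest Vector Problem in the same dimension.

This follows from a universality theorem. In deterministic polynomial time, every full-rank rational lattice can be approximated, up to scaling and to any precision, by a lattice of the above form. Neither a rotation nor an extra dimension is needed, so the approximation holds in all norms at once.

We further apply the theorem to minimax polynomial approximation with machine-number coefficients. This problem is NP-hard to approximate within a factor $n^{c/\log\log n}$ in degree $n$, even when the function being approximated is a constant, or is $e^x$.
\end{abstract}

\section{Introduction}

A linear congruential generator produces the sequence $s,as,a^2s,\dots$ modulo $m$. Its $n$-tuples of consecutive outputs lie on families of parallel hyperplanes, and the generator is considered poor if these hyperplanes are far apart. The spectral test \cite{CM67} computes the largest such spacing. It is the central test in Knuth's treatment of these generators \cite[\S3.3.4]{Knu}, and it is still the tool by which multipliers are selected \cite{SV}.

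We identify a polynomial of degree less than $n$ with its coefficient vector, and define the \emph{Korobov lattice}
\[
\Lambda_n(a,m)=\{P\in\Z[x]:\ \deg P<n,\ P(a)\equiv0\pmod m\}.
\]
When the outputs are scaled to the unit cube, the largest spacing is the reciprocal of the Euclidean length of a shortest nonzero vector of $\Lambda_n(a,m)$. The shortest vector in the $\ell_1$ norm governs the number of hyperplanes, and also the trigonometric degree of Korobov's quadrature rule.

\begin{itemize}
\item[] {\bf Problem} \emph{Spectral test in the $\ell_p$ norm} ({\sc Spectral}$_p$)
\item[] {\bf Input} Coprime integers $0\le a<m$, a dimension $n$ in unary, and a rational $r>0$
\item[] {\bf Goal} Decide whether $\Lambda_n(a,m)$ has a nonzero vector of $\ell_p$ norm at most $r$
\end{itemize}

The algorithms for this problem \cite{Die75,Knu,LC97} are general algorithms for the Shortest Vector Problem (SVP). They run in polynomial time for fixed $n$, and in exponential time as $n$ grows. SVP is NP-hard \cite{Ajt98,Kho05,Wan26}, but this does not decide the complexity of the spectral test. A general lattice has $n^2$ parameters. A Korobov lattice has two, and it is closed under multiplication by $x$ whenever the degree allows. To our knowledge, it has remained open whether this structure can be exploited. In this work we show that, in the worst case, it cannot.

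We also study a second problem in which a lattice is generated by the powers of a single number. Mathematical libraries evaluate a function through a polynomial whose coefficients must be machine numbers, and one wants the most accurate such polynomial \cite{BMT06,BC07}.

\begin{itemize}
\item[] {\bf Problem} \emph{Minimax approximation with machine coefficients} ({\sc Minimax})
\item[] {\bf Input} A function $f$, an interval $I\subseteq[0,1]$ with dyadic endpoints, and integers $\kappa_0,\dots,\kappa_n$ in unary
\item[] {\bf Goal} Compute the minimum of $\max_{x\in I}|F(x)-f(x)|$ over all $F=\sum_{i=0}^n c_ix^i$ with $c_i\in2^{\kappa_i}\Z$
\end{itemize}

In the \emph{floating-point} version, a precision $t$ is given in unary in place of the $\kappa_i$. Each $c_i$ must then have the form $M2^E$ with $M,E\in\Z$ and $|M|<2^t$.

\subsection{Contributions}

Our main result determines the complexity of the spectral test. All reductions in this paper are deterministic, polynomial-time and many-one. Gap problems are defined in Section~\ref{sec:prelim}.

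\begin{theorem}\label{thm:main}
Let $p\in\{1,2,\infty\}$. Then {\sc Spectral}$_p$ is NP-complete, and it is NP-hard to approximate within every constant factor. For $p=\infty$ it is NP-hard to approximate within $n^{c/\log\log n}$, for some $c>0$.

More generally, for every rational $\eps\in(0,1/2]$, SVP with gap $\gamma$ on full-rank lattices of dimension $n$ reduces to {\sc Spectral}$_p$ with gap $\gamma\frac{1-\eps}{1+\eps}$ in the same dimension $n$. The running time is polynomial in the lengths of the instance and of $\eps$.
\end{theorem}

Since the dimension is preserved, any stronger lower bound for SVP on full-rank lattices, on the approximation factor or on the running time, carries over to the spectral test. The core of the proof is the following statement, which does not refer to a norm.

\begin{theorem}[Universality]\label{thm:univ}
There is a deterministic polynomial-time algorithm with the following behavior. Its input is a basis of a full-rank lattice $\LL\subset\Q^n$ with $n\ge2$, a rational $\eps\in(0,1/2]$, and a positive integer $S$. It outputs coprime integers $0\le a<m$, a rational $\lambda\ge S$, and a matrix $\Phi\in\Q^{n\times n}$ such that
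\[
\Lambda_n(a,m)=\lambda\,\Phi\LL\qquad\text{and}\qquad \max_{i,j}|(\Phi-I)_{ij}|\le\eps/n .
\]
\end{theorem}

By duality, we also obtain worst-case hardness of recovering a seed from approximate outputs.

\begin{corollary}\label{cor:seed}
Given $a,m,y_0,\dots,y_{n-1}$ and $r$, it is NP-hard to decide whether there is an integer $s$ such that each $a^is-y_i$ is within $r$ of a multiple of $m$. The least such $r$ is NP-hard to approximate within $n^{c/\log\log n}$, for some $c>0$.
\end{corollary}

Our last result shows that the difficulty of {\sc Minimax} does not come from the function $f$.

\begin{theorem}\label{thm:minimax}
There is $c>0$ such that {\sc Minimax} is NP-hard to approximate within $n^{c/\log\log n}$ in each of the following settings.
\begin{enumerate}
\item The function $f$ is a dyadic constant, given in the input.
\item The function $f:[0,1]\to\R$ is any fixed function that is nonconstant, Lipschitz and computable in polynomial time, for example $e^x$.
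\item The coefficients are floating-point numbers of a common precision $t$, and $f$ is a given polynomial of degree at most $n$ with dyadic coefficients.
\end{enumerate}
\end{theorem}

We point out two limits of these results. The modulus in Theorem~\ref{thm:main} is chosen by the reduction, and we do not show that it can be taken to be a prime or a power of two. The instances in Theorem~\ref{thm:minimax} have very short intervals and widely varying exponents $\kappa_i$, unlike those in typical libraries.

\subsection{Proof Overview}

A basis $P_1,\dots,P_n$ of a Korobov lattice consists of polynomials with a common root modulo the determinant of the basis. Rounding a multiple of a given basis will almost never produce such a root. We therefore work with a family of bases in which the required structure is built in.

Let $T$ be an integer matrix with characteristic polynomial $\chi$, let $v$ be an integer vector, and put
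\begin{equation}\label{eq:P}
(P_1,\dots,P_n)^{\mathsf T}=\adj(xI-T)\,v .
\end{equation}
The $P_j$ span an ideal of $\Z[x]/(\chi)$. If the quotient by this ideal is $\Z/m\Z$, then the ideal is a Korobov lattice.

\paragraph{Matching the shape.}
The vector (\ref{eq:P}) does not change when we add multiples of $v$ to the columns of $T$. Up to scaling, every real basis has the form (\ref{eq:P}) for some \emph{real} pair $(T,v)$. So we need to make the columns of a real matrix nearly integral by adding multiples of one vector. Each column gives $n-1$ conditions and only one unknown.

We meet these conditions by separating scales. Take $v$ close to a multiple of $(K^{n-1},\dots,K,1)$ for a large integer $K$, and write the $n-1$ required corrections as the base-$K$ digits of the unknown. Each row then reads its own digit. The higher digits contribute an integer to that row, and the lower digits contribute only $O(1/K)$.

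For example, let $n=2$ and let the target basis be $(x+b,\;c)$. We take
\[
T=\begin{pmatrix}(1-c)K&bK\\1&0\end{pmatrix},\qquad v=\binom K1,\qquad\text{so that}\qquad \adj(xI-T)\,v=K\binom{x+b}{c+x/K}.
\]

\paragraph{Making the quotient cyclic.}
The same digits let us make $T$ a Hessenberg matrix with ones below the diagonal. The ideal is then principal, generated by a polynomial $g$ with $v=g(T)e_1$. We choose $g=1+s\varphi$, where $\varphi$ generates a subring whose index divides $s$. Modulo $g$, this index is invertible and $\varphi=-1/s$, so every element is congruent to an integer. This choice barely moves the direction of $v$, and it requires no factoring.

\paragraph{Binary formats.}
After a translation of the variable, membership in $\Lambda_n(a,m)$ says that the constant coefficient is a multiple of $m$. In {\sc Minimax} we can only ask for multiples of powers of two. We simulate the modulus $m$ by one coarse coefficient, one fine coefficient, and a second translation.

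\subsection{Related Work}

Paz and Schnorr \cite{PS87} showed that every lattice can be approximated by one defined by a single congruence $\sum_i a_is_i\equiv0\pmod m$. Their residues $a_i$ are unrelated to each other. Theorem~\ref{thm:univ} strengthens this by making them the consecutive powers of one residue.

The closest recent work is by Martin \cite{Mar26}. He gives a dimension-preserving reduction that approximates any lattice, up to scaling and rotation, by an ideal of a monogenic number ring in the canonical embedding. This yields hardness of ideal lattice problems in the $\ell_2$ norm. The spectral test instead measures coefficient vectors, and it needs a quotient generated by $1$, so his theorem does not cover it. Other recent results for structured lattices include Wan's hardness of SVP on cyclic lattices \cite{WanCyc}, and the hardness of the Closest Vector Problem (CVP) on principal cyclotomic ideals due to Liu, Feng and Pan \cite{LFP26}.

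We use two classical ideas. The link between integer matrices and ideals goes back to Latimer and MacDuffee \cite{LM33}. The invariance of (\ref{eq:P}) under adding multiples of $v$ is the invariance of transfer function numerators under state feedback \cite{Kai80}.

Frieze, H{\aa}stad, Kannan, Lagarias and Shamir \cite{FHKLS} recover seeds from truncated outputs for most multipliers. Corollary~\ref{cor:seed} is a worst-case complement to their algorithm.

For {\sc Minimax}, Brisebarre, Muller and Tisserand \cite{BMT06} enumerate the integer points of a polytope, and Brisebarre and Chevillard \cite{BC07} give a heuristic based on lattice reduction. Brisebarre and Hanrot \cite{BH07} identify the least-squares version with CVP and state that it is NP-hard. We make no new claim about that version. We know of no earlier hardness proof for the supremum norm, or for a fixed function.

\section{Preliminaries}\label{sec:prelim}

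A minimization problem \emph{with gap $\gamma$} asks, given a threshold $r>0$, to distinguish an optimum at most $r$ (a yes-instance) from an optimum greater than $\gamma r$ (a no-instance). In SVP the optimum is the length of a shortest nonzero lattice vector. In CVP it is the distance from a given target to the lattice. We use the following results.

\begin{fact}[Wan \cite{Wan26}]\label{fact:wan}
For $p\in\{1,2\}$ and every constant $\gamma\ge1$, SVP in the $\ell_p$ norm with gap $\gamma$ is NP-hard under deterministic reductions.
\end{fact}

\begin{fact}[Dinur \cite{Din02}]\label{fact:dinur}
For some $c>0$, both SVP and CVP in the $\ell_\infty$ norm, on lattices in $\Q^n$ and with gap $n^{c/\log\log n}$, are NP-hard.
\end{fact}

The next lemma lets us assume that the lattices in these facts have full rank.

\begin{lemma}\label{lem:pad}
Given a lattice $\LL\subset\Q^n$ and an integer $W\geq1$, we can compute in polynomial time a full-rank lattice $\LL'\supseteq\LL$ such that all vectors of $\LL'\setminus\LL$ have $\ell_\infty$ norm greater than $W$.
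\end{lemma}
\begin{proof}
Compute integer vectors that form a basis of the orthogonal complement of $\LL$, multiply them by $2nW$, and adjoin them to $\LL$. Every new lattice vector has a projection of Euclidean length at least $2nW$ onto the complement.
\end{proof}

If all entries of an $n\times n$ matrix have absolute value at most $\eps/n$, then its operator norm on each $\ell_p$ is at most $\eps$. So the matrix $\Phi$ of Theorem~\ref{thm:univ} satisfies
\begin{equation}\label{eq:distort}
(1-\eps)\|z\|_p\le\|\Phi z\|_p\le(1+\eps)\|z\|_p\qquad\text{for all }z\in\R^n,
\end{equation}
and so does its transpose. Hermite normal forms can be computed in polynomial time \cite{KB79}.

For a polynomial $P$, we write $\|P\|_1$ for the $\ell_1$ norm of its coefficients, which is submultiplicative. We write $\|P\|_{\sup}$ for the maximum of $|P|$ on $[-1,1]$. If $\deg P<n$, then
\begin{equation}\label{eq:norms}
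\|P\|_{\sup}\le\|P\|_1\le3^n\|P\|_{\sup}.
\end{equation}
Indeed, the Chebyshev coefficients of $P$ are at most $2\|P\|_{\sup}$ in absolute value, and the three-term recurrence shows that the $k$th Chebyshev polynomial has $\ell_1$ norm at most $3^k$.

We write $e_1,\dots,e_n$ for the standard unit vectors, and $[E]$ for the indicator of a statement $E$.

\section{Reduction from General Lattices to Korobov Lattices}\label{sec:red}

In this section we prove Theorem~\ref{thm:univ}. After clearing denominators, we may assume that $\LL\subseteq\Z^n$. The Hermite normal form gives a basis $b_1,\dots,b_n\in\Z[x]$ of $\LL$ with $\deg b_j=n-j$ and positive leading coefficients. Let $b^*$ be the leading coefficient of $b_1$.

For $2\le j\le n$, the polynomial $xb_j$ has degree $n-j+1<n$. Hence there are unique rationals $A_{jl}$ with
\begin{equation}\label{eq:A}
xb_j=\sum_{l=1}^nA_{jl}b_l,\qquad A_{j,j-1}\ne0,\qquad A_{jl}=0\ \text{ for }l<j-1 .
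\end{equation}
Let $H=\max|A_{jl}|$.

Given a rational $\delta\in(0,1)$, we will construct a matrix $T\in\Z^{n\times n}$ and a polynomial $g\in\Z[x]$. Put
\[
\chi=\det(xI-T),\qquad R=\Z[x]/(\chi),\qquad v=g(T)e_1 .
\]
The construction has the following properties.

\begin{description}
\item[Property (1):] $T_{l+1,l}=1$ for all $l<n$, and $T_{jl}=0$ whenever $j>l+1$.
\item[Property (2):] The ring $R/gR$ is finite and is generated additively by $1$. The class of $x$ is a unit in it.
\item[Property (3):] $v_1\ge Sb^*$. Moreover, for $2\le j\le n$ and $1\le l\le n$, the ratios $\rho_j=v_j/v_1$ satisfy
\[
|\rho_j|\le\delta\qquad\text{and}\qquad|T_{jl}-\rho_jT_{1l}-A_{jl}|\le\delta .
\]
\item[Property (4):] $T$ and $g$ are computed in time polynomial in the lengths of the basis, $\delta$ and $S$.
\end{description}

Define $P_1,\dots,P_n$ by (\ref{eq:P}). These are integer polynomials of degree less than $n$. Properties (1) and (2) control the lattice that they span, and Property (3) controls its shape.

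\begin{lemma}\label{lem:exact}
There are coprime integers $0\le a<m$ such that $P_1,\dots,P_n$ is a basis of $\Lambda_n(a,m)$.
\end{lemma}

\begin{lemma}\label{lem:shape}
Let $\lambda=v_1/b^*$. For every $j$, we have $\|P_j/\lambda-b_j\|_1\le2\,n!\,(H+2)^n\,b^*\delta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
Let $\Phi$ be the linear map that sends each $b_j$ to $P_j/\lambda$. By Lemma~\ref{lem:exact} we have $\Lambda_n(a,m)=\lambda\Phi\LL$, and by Property (3) we have $\lambda\ge S$.

Let $B$ and $P$ be the matrices with columns $b_j$ and $P_j$. Then $\Phi-I=(P/\lambda-B)B^{-1}$. By Lemma~\ref{lem:shape}, a choice of $\delta$ of polynomial length makes all entries of this matrix at most $\eps/n$ in absolute value.

Finally, $m=|\det P|$. We read off $a$ from the Hermite normal form of $P$, because the monic linear polynomials in $\Lambda_n(a,m)$ are exactly the $x-a'$ with $a'\equiv a\pmod m$. The running time is polynomial by Property (4).
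\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exact}]
Let $q=\adj(xI-T)e_1$. Its $l$th entry is $(-1)^{l+1}$ times the minor of $xI-T$ obtained by deleting row $1$ and column $l$. By Property (1), this minor is block triangular. The first block has order $l-1$ and is triangular with $-1$ on the diagonal. The second block is the trailing principal submatrix of $xI-T$ of order $n-l$. Hence $q_l$ is monic of degree $n-l$, and $q_1,\dots,q_n$ is a $\Z$-basis of $R$.

The identity $\adj(xI-T)(xI-T)=\chi I$ gives $\adj(xI-T)\,T\equiv x\adj(xI-T)\pmod\chi$. Therefore
\[
(P_1,\dots,P_n)^{\mathsf T}=\adj(xI-T)\,g(T)e_1\equiv g\,q\pmod\chi .
\]
So, identifying $R$ with the integer polynomials of degree less than $n$, the $P_j$ span the ideal $gR$. This ideal has finite index, so the $P_j$ are a basis of it.

By Property (2), the ring $R/gR$ is $\Z/m\Z$ for some $m$, and the image $a$ of $x$ is coprime to $m$. The quotient map is then $P\mapsto P(a)\bmod m$. Its kernel $gR$ equals $\Lambda_n(a,m)$.
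\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shape}]
For a vector $\rho=(\rho_2,\dots,\rho_n)$ and a matrix $X$ with rows $X_2,\dots,X_n\in\R^n$, let $N(\rho,X)$ be the $(n-1)\times n$ matrix with rows
\[
x(e_j-\rho_je_1)^{\mathsf T}-X_j,\qquad 2\le j\le n .
\]
Let $C(\rho,X)$ be the column vector whose $l$th entry is $(-1)^{l+1}$ times the minor of $N(\rho,X)$ with column $l$ deleted. This vector lies in the kernel of $N(\rho,X)$. It is also the first column of the adjugate of any square matrix whose rows $2,\dots,n$ form $N(\rho,X)$.

We first evaluate $C(0,A)$. Its first entry is monic of degree $n-1$. In particular, $N(0,A)$ has rank $n-1$ over $\Q(x)$. By (\ref{eq:A}), the vector $b=(b_1,\dots,b_n)^{\mathsf T}$ lies in the kernel too, so $C(0,A)$ is a $\Q(x)$-multiple of $b$. The last entry of $C(0,A)$ is the nonzero constant $\prod_jA_{j,j-1}$, and $b_n$ is also constant. So the multiplier is a constant, and comparing first entries gives
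\[
C(0,A)=b/b^* .
\]

Now take $\rho_j=v_j/v_1$ and $X_{jl}=T_{jl}-\rho_jT_{1l}$. Let $E=I-\sum_{j\ge2}\rho_je_je_1^{\mathsf T}$. Then $\det E=1$ and $Ev=v_1e_1$, and rows $2,\dots,n$ of $E(xI-T)$ form $N(\rho,X)$. Since $\adj(E(xI-T))=\adj(xI-T)E^{-1}$, we get
\[
\adj(xI-T)\,v=\adj(E(xI-T))\,Ev=v_1\,C(\rho,X).
\]

By Property (3), the entries of $N(\rho,X)$ and $N(0,A)$ have $\ell_1$ norm at most $H+2$, and corresponding entries differ by at most $2\delta$ in this norm. Each maximal minor is a sum of $(n-1)!$ products of $n-1$ entries. Hence corresponding entries of $C(\rho,X)$ and $C(0,A)$ differ by at most $2\,n!\,(H+2)^n\delta$. Multiplying by $b^*$ proves the lemma.
\end{proof}

\subsection{Constructing $T$ and $g$}\label{sec:construct}

The construction has four steps.

\begin{enumerate}
\item Let $K\ge(2H+4)/\delta$ be an integer of polynomial length that is divisible by the denominators of all $A_{jl}$. For $2\le i\le n$ and $1\le l\le n$, put $D_{il}=[i=l+1]-A_{il}$. Define
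\begin{equation}\label{eq:T}
T_{jl}=[j=l+1]+\sum_{i=j+1}^nD_{il}K^{i-j},\qquad1\le j,l\le n .
\end{equation}
If $\det T=0$, increase $T_{1n}$ by $1$.

\item Let $w=(K^{n-1},\dots,K,1)^{\mathsf T}$. Compute the polynomial $h\in\Z[x]$ of degree less than $n$ with $h(T)e_1=w$.

\item Let $\tau=\max|T_{jl}|$ and $M=2\tau(\tau+1)K$, and put $\varphi=Mh+x$. Let $\Delta$ be the determinant of the coefficient vectors of $1,\varphi,\dots,\varphi^{n-1}$ reduced modulo $\chi$.

\item Put $s=2Sb^*|\Delta\,\chi(0)|$ and $g=1+s\varphi$.
\end{enumerate}

\section{Verifying Properties 1, 2, 3, 4}

\subsection{Proof of Property (1)}

The entries in (\ref{eq:T}) are integers, because each $D_{il}$ is multiplied by a positive power of $K$. By (\ref{eq:A}), we have $D_{il}=0$ for $i>l+1$. So the sum in (\ref{eq:T}) vanishes when $j\ge l+1$. This is Property (1), and changing $T_{1n}$ does not affect it.

We record two consequences. First, the cofactor of $T_{1n}$ is $\pm1$, so after Step 1 we have $\chi(0)=\pm\det T\ne0$. Second, the matrix with columns $e_1,Te_1,\dots,T^{n-1}e_1$ is triangular with ones on the diagonal. So $P\mapsto P(T)e_1$ is an isomorphism of $\Z[x]$-modules from $R$ to $\Z^n$, where $x$ acts on $\Z^n$ as $T$. In particular, the polynomial $h$ in Step 2 exists.

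\subsection{Proof of Property (2)}

Since $\varphi\equiv x\pmod M$, we have $\Delta\equiv1\pmod M$. Hence $\Delta\ne0$ and $s\ge2$. By the isomorphism above, multiplication by $g$ on $R$ has determinant $\det(I+s\varphi(T))$. This is $1$ modulo $s$, so it is nonzero. Thus $\bar R=R/gR$ is finite.

In $\bar R$ we have $s\varphi=-1$. So $s$ is a unit, and so are its divisors $\Delta$ and $\chi(0)$. In a finite ring, the inverse of a unit is one of its powers. Therefore $\varphi=-s^{-1}$ lies in the subring $\Z\cdot1$ of $\bar R$.

By Cramer's rule, $\Delta R$ is contained in the $\Z$-span of $1,\varphi,\dots,\varphi^{n-1}$. It follows that
\[
\bar R=\Delta\bar R\subseteq\Z\cdot1 .
\]
Finally, the relation $\chi(x)=0$ shows that $x$ divides the unit $\chi(0)$ in $\bar R$. So $x$ is a unit.

\subsection{Proof of Property (3)}

For $j\ge2$, the entries defined in (\ref{eq:T}) satisfy
\[
T_{jl}-K^{1-j}T_{1l}=[j=l+1]-\sum_{i=2}^{j}D_{il}K^{i-j}=A_{jl}-\sum_{i=2}^{j-1}D_{il}K^{i-j}.
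\]
The last sum is at most $2(H+1)/K$ in absolute value. The possible change to $T_{1n}$ adds at most $1/K$ to the error. Hence the final matrix satisfies
\begin{equation}\label{eq:digits}
|T_{jl}-K^{1-j}T_{1l}-A_{jl}|\le(2H+3)/K .
\end{equation}

Next, we have
\[
v=e_1+sTe_1+sMw=sM(w+u),\qquad\text{where}\quad u=\frac{Te_1+e_1/s}{M},\quad\|u\|_\infty\le\frac1{2\tau K}.
\]
Since $w_1+u_1\ge1$, we get $v_1\ge s\ge Sb^*$. Since $w_j=K^{1-j}w_1$, we also get
\[
|\rho_j-K^{1-j}|=\frac{|u_j-K^{1-j}u_1|}{w_1+u_1}\le\frac1{\tau K}.
\]
As $\tau\ge1$, this gives $|\rho_j|\le2/K\le\delta$. Together with (\ref{eq:digits}) and $|T_{1l}|\le\tau$, it gives
\[
|T_{jl}-\rho_jT_{1l}-A_{jl}|\le(2H+4)/K\le\delta .
\]

\subsection{Proof of Property (4)}

The numbers $A_{jl}$ solve a linear system of polynomial size, so they and $K$ have polynomial length. The entries of $T$ have length $O(n\log K)$. Each remaining object comes from earlier ones by forming at most $n$ powers of a matrix or polynomial, reducing modulo the monic polynomial $\chi$, solving a linear system, or taking a determinant. There is a constant number of such stages, and each takes polynomial time.

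\section{Hardness of the Spectral Test}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(\LL,r)$ be a full-rank instance of SVP with gap $\gamma$. Apply Theorem~\ref{thm:univ} with $S=1$, and output $a$, $m$, $n$ and $r'=(1+\eps)\lambda r$.

If $\LL$ has a nonzero vector of norm at most $r$, then by (\ref{eq:distort}) the lattice $\Lambda_n(a,m)$ has one of norm at most $r'$. If all nonzero vectors of $\LL$ have norm greater than $\gamma r$, then all those of $\Lambda_n(a,m)$ have norm greater than
\[
(1-\eps)\lambda\gamma r=\gamma\,\frac{1-\eps}{1+\eps}\,r' .
\]
This proves the general statement. The hardness claims follow from Facts~\ref{fact:wan} and~\ref{fact:dinur}, with Lemma~\ref{lem:pad} and $\eps=1/2$. A short vector is a witness, so the problem is in NP.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:seed}]
The least admissible $r$ is the $\ell_\infty$ distance from $y$ to the lattice
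\[
\Omega=\Z\,(1,a,\dots,a^{n-1})+m\Z^n .
\]
This lattice is $m$ times the dual of $\Lambda_n(a,m)$. Indeed, all inner products between the two lattices are multiples of $m$, and their determinants are $m^{n-1}$ and $m$.

Let $(\LL,z,r)$ be a full-rank instance of CVP in $\ell_\infty$ with gap $\gamma$. Apply Theorem~\ref{thm:univ} to the dual lattice $\LL^*$, with $\eps=1/4$. Then $\Omega=\mu\Psi\LL$, where $\Psi=(\Phi^{\mathsf T})^{-1}$ and
\[
\mu=m/\lambda=\lambda^{n-1}\,|\det\Phi|\,\det\LL^* .
\]
Since $|\det\Phi|\ge(3/4)^n$, we can choose $S$ so that $\mu r\ge1$. The map $\Psi$ multiplies norms by a factor in $[4/5,4/3]$.

Let $y$ be a nearest integer vector to $\mu\Psi z$. Its distance to $\Omega$ is at most $2\mu r$ for a yes-instance, and greater than $\gamma\mu r/4$ for a no-instance. The claim follows from Fact~\ref{fact:dinur}.
\end{proof}

\section{Reduction from CVP to Minimax Approximation}

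We prove Theorem~\ref{thm:minimax} in three stages. Each stage loses only a constant factor in the gap, and we may assume throughout that the gap is an integer larger than any fixed constant.

\subsection{A congruence problem in the supremum norm}

For integers $n,a,m$ and $0\le\sigma<m$, define
\[
\omega=\min\{\|P\|_{\sup}:\ P\in\Z[u],\ \deg P<n,\ P(a)\equiv\sigma\pmod m\}.
\]

\begin{lemma}\label{lem:cong}
CVP in $\ell_\infty^d$ with gap $\gamma$ reduces to distinguishing $\omega\le r_1$ from $\omega>(\gamma/16)\,r_1$, where $n=4d^2+1$ and $r_1\ge2$.
\end{lemma}

\begin{proof}
We first embed $\ell_\infty^d$ into the polynomials, using Bernstein polynomials. Split $[0,1]$ into $d$ disjoint intervals of length $1/d$. Let $Y$ be a binomial random variable with $4d^2$ trials and success probability $(1+u)/2$. Let $\psi_i(u)$ be the probability that $Y/(4d^2)$ lies in the $i$th interval.

The $\psi_i$ are rational polynomials of degree less than $n$. On $[-1,1]$ they are nonnegative and sum to $1$. When $(1+u)/2$ is the midpoint of the $i$th interval, Chebyshev's inequality gives $\psi_i(u)\ge3/4$. So the map $Jz=\sum_iz_i\psi_i$ satisfies
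\[
\tfrac12\|z\|_\infty\le\|Jz\|_{\sup}\le\|z\|_\infty .
\]

Let $(\LL,z,r)$ be the CVP instance. By Lemma~\ref{lem:pad} and (\ref{eq:norms}), we can extend $J\LL$ to a full-rank lattice $\LL'\subset\Q^n$ whose new vectors are at supremum distance greater than $\gamma r$ from $Jz$.

Apply Theorem~\ref{thm:univ} to $\LL'$, with $\eps=3^{-n}/2$ and $S\ge4n/r$. By (\ref{eq:norms}), the map $\Phi$ multiplies supremum norms by a factor in $[1/2,3/2]$. Round the coefficients of $\lambda\Phi Jz$ to obtain $Z\in\Z[u]$. This moves the polynomial by at most $n/2\le\lambda r/8$.

The supremum distance from $Z$ to $\Lambda_n(a,m)$ is therefore at most $r_1=2\lambda r$ for a yes-instance. For a no-instance it is greater than $\gamma\lambda r/4-\lambda r/8\ge\gamma r_1/16$. This distance equals $\omega$ when $\sigma=Z(a)\bmod m$.
\end{proof}

\subsection{Simulating the modulus by binary formats}

Take an instance from Lemma~\ref{lem:cong}, and let $\gamma_1=\gamma/16\ge1$. Choose an integer $\beta\in[2,m+1]$ with $\beta\equiv-a\pmod m$. Put
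\[
G=3^{n+1}(\beta+1)^{n+1}\gamma_1r_1+m,
\]
and let $k$ be the least integer with $2^k>(m+2)G$. We use the formats
\[
\kappa_0=4k,\qquad\kappa_1=-3k,\qquad\kappa_2=\dots=\kappa_n=0 .
\]
We call a polynomial of degree at most $n$ \emph{admissible} if its coefficients have these formats.

Let $\alpha'$ be any inverse of the odd number $2^{3k}m+1$ modulo $2^{5k}$, and put $\alpha=2^{2k}\alpha'$. Thus $\alpha$ may be any integer in a certain residue class modulo $2^{7k}$. We use the variables $y=x-\alpha$ and $u=y-\beta$. The interval
\[
I=[\alpha+\beta-1,\ \alpha+\beta+1]
\]
corresponds to $|u|\le1$, and on it we have $\beta/2\le y\le3\beta/2$.

\begin{lemma}\label{lem:formats}
A polynomial is admissible if and only if, as a polynomial in $y$, it has the form
\[
2^{-k}\xi+\bigl((m+2^{-3k})\,\xi+2^{2k}\xi'\bigr)\,y+\sum_{j=2}^nQ_jy^j\qquad\text{with }\xi,\xi',Q_2,\dots,Q_n\in\Z .
\]
\end{lemma}

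\begin{proof}
Write $\sum_ic_ix^i=\sum_jQ_jy^j$. Since $\alpha$ is an integer, $c_2,\dots,c_n$ are integers exactly when $Q_2,\dots,Q_n$ are. In that case $c_1-Q_1$ is an integer. So $c_1\in2^{-3k}\Z$ exactly when $Q_1=2^{-3k}Y$ with $Y\in\Z$.

Assume these conditions. Since $2^{4k}$ divides $\alpha^2$, we have
\[
c_0=\sum_jQ_j(-\alpha)^j\equiv Q_0-2^{-k}\alpha'Y\pmod{2^{4k}\Z}.
\]
Hence $c_0\in2^{4k}\Z$ exactly when $Q_0=2^{-k}\xi$ for an integer $\xi\equiv\alpha'Y\pmod{2^{5k}}$. This congruence says that $Y=(2^{3k}m+1)\xi+2^{5k}\xi'$ for some integer $\xi'$.
\end{proof}

\begin{lemma}\label{lem:const}
Let $c$ be any integer with $c\equiv\sigma\alpha\pmod{2^{4k}}$. Let $\omega'$ be the minimum of $\max_I|F-c|$ over all admissible $F$. If $\omega\le r_1$, then $\omega'\le2\beta r_1$. If $\omega>\gamma_1r_1$, then $\omega'>\gamma_1\beta r_1/4$.
\end{lemma}

\begin{proof}
The polynomial $\sigma y+c=\sigma x+(c-\sigma\alpha)$ is admissible. So the error polynomials $F-c$ are exactly the sums of $\sigma y$ and an admissible polynomial. By Lemma~\ref{lem:formats}, they are the polynomials
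\begin{equation}\label{eq:error}
E=y\,\tilde P(y)+\xi\,(2^{-k}+2^{-3k}y)+2^{2k}\xi'y,\qquad\tilde P(y)=\sigma+m\xi+\sum_{j=2}^nQ_jy^{j-1}.
\end{equation}
Put $P(u)=\tilde P(u+\beta)$. Since $\tilde P(0)=P(-\beta)\equiv P(a)\pmod m$, the polynomial $P$ ranges over exactly the polynomials in the definition of $\omega$. Also, if $|\xi|\le G$, then the middle term of $E$ is at most $2G/2^k\le1$ in absolute value on $I$.

For completeness, suppose that $\|P\|_{\sup}\le r_1$, and take $\xi'=0$. By (\ref{eq:norms}), we have $|\tilde P(0)|\le3^nr_1\beta^{n-1}$, so $|\xi|\le G$. Hence $\max_I|E|\le\frac32\beta r_1+1\le2\beta r_1$.

For soundness, suppose that $\max_I|E|\le\gamma_1\beta r_1/4$. We apply (\ref{eq:norms}) in the variable $u$ and substitute $u=y-\beta$. This shows that all coefficients of $E$ in the variable $y$ are at most $G-m$ in absolute value. The constant and linear coefficients give
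\[
|\xi|\le2^kG\qquad\text{and}\qquad\bigl|(m+2^{-3k})\,\xi+2^{2k}\xi'\bigr|\le G .
\]
So $2^{2k}|\xi'|\le(m+2)\,2^kG<2^{2k}$, which forces $\xi'=0$. The second inequality now gives $|\xi|\le G$. By (\ref{eq:error}),
\[
\omega\le\|P\|_{\sup}\le\frac2\beta\Bigl(\frac{\gamma_1\beta r_1}4+1\Bigr)\le\gamma_1r_1 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:minimax}}

By Fact~\ref{fact:dinur} and Lemmas~\ref{lem:cong} and~\ref{lem:const}, it is NP-hard to distinguish $\omega'\le r_2$ from $\omega'>\gamma_2r_2$, where $r_2=2\beta r_1$ and $\gamma_2=\gamma/128$. Since $n=4d^2+1$, this gap is $n^{\Omega(1/\log\log n)}$.

We are free to rescale by powers of two. Replacing $F(x)$ by $2^{-s}F(2^{s'}x)$ changes $\kappa_i$ to $\kappa_i-s+is'$, changes $I$ to $2^{-s'}I$, and multiplies the target and the errors by $2^{-s}$.

\paragraph{Part 1.}
Take $0\le\alpha<2^{7k}$, $c=\sigma\alpha$ and $s=0$. Choose $s'$ large enough that $2^{-s'}I\subseteq[0,1]$.

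\paragraph{Part 2.}
Fix dyadic points $0<x_-<x_+<1$ with $f(x_-)\ne f(x_+)$. The residue of $\sigma\alpha$ modulo $2^{4k}$ does not depend on the choice of $\alpha$. For a suitable $s=4k+O(1)$, we can compute an integer $c$ with this residue such that $2^{-s}c$ lies strictly between $f(x_-)$ and $f(x_+)$.

Since $f$ is Lipschitz, $O(s)$ rounds of bisection find a dyadic point $x_0\in[x_-,x_+]$ with
\[
|f(x_0)-2^{-s}c|\le2^{-s-1}.
\]
Take $s'=s+7k+O(1)$. Choose $\alpha$ in its class modulo $2^{7k}$ so that all points of $2^{-s'}I$ are within $2^{7k+1-s'}$ of $x_0$. If the $O(1)$ term is large enough, this interval lies in $[0,1]$, and on it we have $|f-2^{-s}c|\le2^{-s}$.

Hence the optimum for $f$ differs from $2^{-s}\omega'$ by at most $2^{-s}$. Since $r_2\ge2$, the gap shrinks by a factor of at most $4$.

\paragraph{Part 3.}
Start with the instance of Part 1, and let $\kappa_i$ and $I$ now denote its rescaled formats and interval. By (\ref{eq:norms}) and an affine substitution, we can compute a bound $G'$ of polynomial length on the coefficients of every polynomial of degree at most $n$ that is bounded by $\gamma_2r_2$ on $I$. Choose $t\ge2$ with $2^{t-2+\kappa_i}>G'+|c|$ for all $i$, and put
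\[
f=c+\sum_{i=0}^n3\cdot2^{t-2+\kappa_i}x^i .
\]
The sum has coefficients in the given formats, so the fixed-point optimum for $f$ is still $\omega'$.

If $\max_I|F-f|\le\gamma_2r_2$, then the $i$th coefficient of $F$ lies in the interval $(2^{t-1+\kappa_i},2^{t+\kappa_i})$. In this interval, the floating-point numbers of precision $t$ are exactly the multiples of $2^{\kappa_i}$. So the fixed-point and floating-point problems have the same solutions of error at most $\gamma_2r_2$, and the gap is preserved. \qed

\section{Conclusion}

The main question left open is whether the spectral test remains NP-hard when the modulus is a prime or a power of two. Our modulus is the norm of $g$, and we have little control over its factorization. It would also be interesting to know whether {\sc Minimax} remains hard when the interval is fixed to be $[0,1]$ and the function is fixed as well.

\end{document}
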